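\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\id}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Testing mean and variance by one moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Fan, Jiao and Wang on
p-values and e-values for a bounded mean and a bounded variance, with or without
symmetry and unimodality. The difficulty in these theorems lies in the sharp tail
bounds for unimodal distributions. We obtain those bounds from a single inequality,
in which the two branches of the Vysochanskii--Petunin bound are averaged with a
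weight given by the squared mode. This inequality is linear in the distribution,
and it reduces to the fact that a cubic lies above two of its tangents. No earlier
tail inequality other than Markov's is used, and no optimization problem is solved.
\end{abstract}

\section{Introduction}

How much evidence one large observation gives against bounds on the mean and the
variance is an old question in probability. Without further assumptions, it is
answered by the inequality of \citet{C28}. Better bounds under unimodality go back
to \citet{G23} and \citet{VP80}; see \citet{P94} and \citet{IKH23} for the history.

Suppose that we observe $X$ and wish to test
\begin{equation}\label{eq:intro}
\E[X]\le \mu \quad\mbox{and}\quad \var(X)\le\sigma^2,
\end{equation}
possibly knowing that the distribution of $X$ is symmetric, unimodal, or both. For
each of these four hypotheses, \citet[Theorems 1--4]{FJW23} find a p-variable and
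an e-variable that are sharp in a natural sense. These four statements make up
their main result, on which their sequential tests are built. Our purpose is to
prove all four in full by a simpler argument.

Section \ref{sec:setting} fixes the definitions, and Section \ref{sec:single}
states the results. The new step is Lemma \ref{lem:key}: if $W$ is unimodal with
mode $m\in[-1,1]$ and $p=\p(|W|\ge1)$, then
\begin{equation}\label{eq:preview}
\E[W^2]\ \ge\ (1-m^2)\,\frac{9p}{4}+m^2\,\frac{1+3p}{4}.
\end{equation}
The Vysochanskii--Petunin inequality has, on the right side, the minimum of $9p/4$
and $(1+3p)/4$. That minimum is concave in the distribution of $W$, so the
inequality does not pass directly from the components of a mixture to the mixture.
The stronger inequality \eqref{eq:preview} does. It can therefore be checked on a
single uniform distribution, and this takes a few lines.

The proof in \citet{FJW23} treats the unimodal case by importing the worst-case
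quantile formula of \citet[Theorem 1]{BKV20}. It treats the unimodal symmetric case
by a separate comparison of densities followed by a maximization. The closest work
to ours is \citet{IKH23}, which gives the shortest earlier route known to us. There
the one-sided unimodal bound (their Theorem 5.2) is deduced from the
Vysochanskii--Petunin inequality by Cantelli's shift. For the latter inequality they
refer to the streamlined proof of \citet{P94}, which in turn invokes Gauss's
inequality; they prove Gauss's inequality by a mixture representation, Jensen's
inequality and a maximization. Lemma \ref{lem:key} replaces both of these
inequalities and their proofs. The one-sided bound is also in \citet{MS21}, and
\citet{GZ26} trace it to a note by Bottomley from 2001--2002.

The other ingredients are known. The representation of a unimodal distribution as a
mixture of uniform ones is due to \citet{K38}, and it was applied to inequalities
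of this type by \citet{DJ86} and \citet{IKH23}. Tangent and chord arguments are
classical in connection with Gauss's inequality. We use Cantelli's shift as
\citet{IKH23} do, and the distributions attaining the tail bounds are the ones
listed there. What we have not found elsewhere is the weighted inequality
\eqref{eq:preview} and the resulting proof.

Section \ref{sec:discussion} contains a brief discussion, and Section
\ref{sec:proofs} contains the proofs.

\section{General setting}\label{sec:setting}

\subsection{Hypotheses to test}

A hypothesis is a set of distributions $Q$ for a real observation $X$. Monotonicity
is always meant in the weak sense. We call a distribution \emph{symmetric} if it is
invariant under reflection about its mean. We call it \emph{unimodal with mode $m$}
if, apart from a possible atom at $m$, it has a density that increases on
$(-\infty,m)$ and decreases on $(m,\infty)$.

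For $\mu\in\R$ and $\sigma>0$, let $H(\mu,\sigma)$ be the set of all $Q$ satisfying
\eqref{eq:intro}. Its symmetric members form $H_{\rm S}(\mu,\sigma)$, its unimodal
members form $H_{\rm U}(\mu,\sigma)$, and those with both properties form
$H_{\rm US}(\mu,\sigma)$.

\subsection{P-variables and e-variables}

We use the terminology of \citet{VW21} and \citet{FJW23}. Given a hypothesis $H$,
a non-negative statistic $P$ is a \emph{p-variable} if
\[
\sup_{Q\in H}Q(P\le\alpha)\le\alpha\quad\mbox{for all }\alpha\in(0,1).
\]
It is \emph{precise} if equality holds for all $\alpha\in(0,1)$, and
\emph{semi-precise} if equality holds for all $\alpha\in(0,1/2]$. A non-negative
statistic $E$ is an \emph{e-variable} if $\sup_{Q\in H}\E^Q[E]\le1$, and it is
\emph{precise} if this supremum equals $1$. As in \citet{FJW23}, only p-variables
that are decreasing functions of $X$ and e-variables that are increasing functions
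of $X$ are considered. The non-existence statements below refer to this class.

\section{Best p- and e-variables for one data point}\label{sec:single}

\subsection{Two technical lemmas}

The first lemma contains all the work on unimodal distributions.

\begin{lemma}\label{lem:key}
Let $W$ be unimodal with mode $m\in\R$. Put $p=\p(|W|\ge1)$ and
$\lambda=\min\{m^2,1\}$. Then
\begin{equation}\label{eq:key}
\E[W^2]\ \ge\ (1-\lambda)\,\frac{9p}{4}+\lambda\,\frac{1+3p}{4}.
\end{equation}
\end{lemma}

For $m=0$, this is the bound $p\le\frac49\E[W^2]$ of Gauss. For any $m$, the right
side of \eqref{eq:key} is at least the smaller of $9p/4$ and $(1+3p)/4$. Hence
\begin{equation}\label{eq:vp}
p\le\phi\big(\E[W^2]\big),\quad\mbox{where}\quad
\phi(v)=\max\left\{\frac{4v}{9},\,\frac{4v-1}{3}\right\},
\end{equation}
which is the Vysochanskii--Petunin inequality.

The second lemma is routine. It expresses statements about p-variables through the
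\emph{worst-case tail} of a hypothesis $H$,
\[
s(x)=\sup_{Q\in H}Q(X\ge x),\qquad x\in\R.
\]

\begin{lemma}\label{lem:tail}
For decreasing $f:\R\to[0,\infty]$ and $\alpha\in(0,1)$, with $\sup\emptyset=0$,
\begin{equation}\label{eq:level}
\sup_{Q\in H}Q\big(f(X)\le\alpha\big)=\sup\{s(x):f(x)\le\alpha\}.
\end{equation}
In particular, $f(X)$ is a p-variable if and only if $f\ge s$.
\end{lemma}

\subsection{Main results}

We now state Theorems 1--4 of \citet{FJW23}, keeping their numbering. With
$x_+=\max\{x,0\}$ and $1/0=\infty$, write
\[
E_0=\frac{(X-\mu)_+^2}{\sigma^2}\quad\mbox{and}\quad P_0=\frac1{1+E_0}.
\]

\begin{theorem}\label{th:1}
For $H(\mu,\sigma)$, the statistic $P_0$ is a precise p-variable and $E_0$ is a
precise e-variable.
\end{theorem}

Symmetry doubles the e-variable, but it rules out precision at levels above $1/2$.

\begin{theorem}\label{th:2}
For $H_{\rm S}(\mu,\sigma)$, the statistic $\min\{(2E_0)^{-1},P_0\}$ is a
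semi-precise p-variable and $2E_0$ is a precise e-variable. No p-variable for this
hypothesis is precise.
\end{theorem}

The remaining two results are the ones that need Lemma \ref{lem:key}.

\begin{theorem}\label{th:3}
For $H_{\rm U}(\mu,\sigma)$, the statistic $\max\{4P_0/9,\,(4P_0-1)/3\}$ is a
precise p-variable and $E_0$ is a precise e-variable.
\end{theorem}

\begin{theorem}\label{th:4}
For $H_{\rm US}(\mu,\sigma)$, the statistic
\[
P=\begin{cases}
2/(9E_0)&\mbox{if }E_0\ge4/3,\\
(3-\sqrt{3E_0})/6&\mbox{if }0<E_0<4/3,\\
1&\mbox{if }E_0=0
\end{cases}
\]
is a semi-precise p-variable and $2E_0$ is a precise e-variable. No p-variable for
this hypothesis is precise.
\end{theorem}

Two remarks follow from the proofs. First, every distribution used for a lower
bound has mean exactly $\mu$ and variance exactly $\sigma^2$. The theorems
therefore also hold when one or both inequalities in \eqref{eq:intro} are replaced
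by equalities, as asserted in \citet{FJW23}.

Second, \citet{FJW23} ask whether their p-variables are the smallest possible. By
Lemma \ref{lem:tail}, the smallest p-variable is $s(X)$, and the proofs compute
$s$; see Table \ref{tab:1}. The answer is yes for Theorems \ref{th:1}, \ref{th:3}
and \ref{th:4}. The p-variable in Theorem \ref{th:2} can be lowered to $1/2$ on the
event $\mu<X<\mu+\sigma$, and nowhere else.

\begin{table}[t]
\caption{Worst-case tails and precise e-variables; $s(x)=1$ for $x\le0$}
\label{tab:1}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
Hypothesis & $s(x)$ for $x>0$ & e-variable\\\hline
$H(0,1)$ & $1/(1+x^2)$ & $X_+^2$\\
$H_{\rm S}(0,1)$ & $\min\{1/(2x^2),\,1/2\}$ & $2X_+^2$\\
$H_{\rm U}(0,1)$ & $\phi\big(1/(1+x^2)\big)$ & $X_+^2$\\
$H_{\rm US}(0,1)$ & $2/(9x^2)$ if $x\ge2/\sqrt3$, else $(3-\sqrt3\,x)/6$ & $2X_+^2$\\\hline
\end{tabular}
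\end{table}

\section{Discussion}\label{sec:discussion}

The weight in Lemma \ref{lem:key} can be guessed from one example. For $|m|\le1$,
the uniform distribution between $m$ and $-m/2$ has $p=0$ and second moment
$m^2/4$. Thus no weight larger than $m^2$ can work in \eqref{eq:key}, and the lemma
says that this largest candidate does work. The constants $9/4$ and $3/4$ that
multiply $p$ are one third of the slopes of $z\mapsto z^3$ at $z=3/2$ and $z=1$.

We have dealt only with one observation. The e-processes of \citet{FJW23} are formed
from the same e-variables, applied conditionally on the past, and we leave that
part of their work as it is.

\section{Proofs of all results}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:key}]
If $m>1$, replace $W$ by $\min\{W,1\}$. The new variable is unimodal with mode $1$,
has the same $p$ and $\lambda$, and has no larger second moment. If $m<-1$, use
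$\max\{W,-1\}$. We may thus assume $|m|\le1$ and $\lambda=m^2$.

Write the density as $g=\int_0^\infty\id_{\{g>y\}}\,\mathrm dy$. On each side of
$m$, the set $\{g>y\}$ is empty or a bounded interval with endpoint $m$. So the
distribution of $W$ is a mixture, over $z\in\R$, of the uniform distributions
between $m$ and $z$, where $z=m$ stands for the atom. For fixed $m$, both sides of
\eqref{eq:key} are affine in the distribution of $W$. We may therefore take $W$
uniform between $m$ and $z$ and, changing the sign of $W$ if necessary, $z\ge0$.
Then
\[
\E[W^2]=\frac{z^2+zm+m^2}{3}=\frac{m^2}{4}+\frac{(z+m/2)^2}{3}.
\]

If $z\le1$, then either $p=0$ and \eqref{eq:key} reads $\E[W^2]\ge m^2/4$, or $W=1$
and both sides equal $1$. If $z>1$, then $p=(z-1)/(z-m)$ and
$3(z-m)\E[W^2]=z^3-m^3$. After multiplying by $3(z-m)$ and adding $m^3$,
\eqref{eq:key} becomes
\[
z^3\ \ge\ (1-m^2)\,\frac{27}{4}(z-1)+m^2\left(3z-2-\frac{1-m}{4}\right).
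\]
This holds because $|m|\le1$ and the convex function $z^3$ on $[0,\infty)$ lies
above its tangents $\frac{27}{4}(z-1)$ at $z=3/2$ and $3z-2$ at $z=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
The set $I=\{x:f(x)\le\alpha\}$ is empty or an interval unbounded above, so
$Q(X\in I)=\sup_{x\in I}Q(X\ge x)$. Taking the supremum over $Q$ gives
\eqref{eq:level}. If $f\ge s$, the right side of \eqref{eq:level} is at most
$\alpha$. If $f(x)<s(x)$ for some $x$, it exceeds $\alpha$ for every
$\alpha\in(f(x),s(x))$.
\end{proof}

By an affine change of variable, we take $(\mu,\sigma)=(0,1)$ from now on.
Subtracting a non-positive mean increases $X$ and preserves its variance and shape.
For upper bounds on $Q(X\ge x)$ and $\E^Q[X_+^2]$, we may therefore assume
$\E^Q[X]=0$ and $\E^Q[X^2]\le1$. Moreover, $s(x)=1$ for $x\le0$ under all four
hypotheses: put mass $1-\varepsilon$ at $0$, spread the rest uniformly on
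$[-\sqrt{3/\varepsilon},\sqrt{3/\varepsilon}]$, and let $\varepsilon\downarrow0$.
Each of the four proposed p-variables equals $1$ when $X\le0$, so it remains to
find $s(x)$ for $x>0$.

\begin{proof}[Proof of Theorem \ref{th:1}]
Fix $x>0$ and set
\begin{equation}\label{eq:shift}
v=\frac1{1+x^2},\qquad W=v(1+xX).
\end{equation}
Then $\{X\ge x\}=\{W\ge1\}$ and $\E^Q[W^2]\le v^2(1+x^2)=v$, so $s(x)\le v$ by
Markov's inequality. Conversely, if $W$ is any random variable with
\begin{equation}\label{eq:match}
\E[W]=\E[W^2]=v,
\end{equation}
then the $X$ determined by \eqref{eq:shift} has mean $0$ and variance
$(v-v^2)/(vx)^2=1$. Taking $W$ Bernoulli with mean $v$ gives $s(x)=v$. Hence
$P_0=s(X)$. Since $s$ takes every value in $(0,1)$, Lemma \ref{lem:tail} shows that
$P_0$ is a precise p-variable.

Next, $\E^Q[X_+^2]\le\E^Q[X^2]\le1$. If $W\ge0$ satisfies \eqref{eq:match}, then
$X\ge-1/x$, and so
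\begin{equation}\label{eq:eprecise}
\E[X_+^2]\ge1-x^{-2}.
\end{equation}
Letting $x\to\infty$ in the Bernoulli example shows that $E_0$ is precise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By symmetry, $\E^Q[2X_+^2]=\E^Q[X^2]\le1$, with equality when the variance is $1$.
Thus $2E_0$ is a precise e-variable. For $x>0$, Markov's inequality gives
$s(x)\le1/(2x^2)$, and symmetry gives $s(x)\le1/2$. For $x\ge1$, the first bound is
attained by placing mass $1/(2x^2)$ at each of $\pm x$ and the rest at $0$. The
case $x=1$ of this example attains the second bound for all $x\in(0,1]$. Hence
$s(x)=\min\{1/(2x^2),1/2\}$ for $x>0$.

The proposed p-variable is $f(X)$ with
$f(x)=\min\{1/(2x_+^2),1/(1+x_+^2)\}$. We have $f\ge s$ everywhere, and $f=s$ on
$[1,\infty)$, where both take every value in $(0,1/2]$. By Lemma \ref{lem:tail},
$f(X)$ is a semi-precise p-variable.

Finally, any p-variable $h(X)$ has $h(0)\ge s(0)=1$. For this $h$, the right side
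of \eqref{eq:level} is at most $\sup_{x>0}s(x)=1/2$, so $h(X)$ is not precise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $x$, $v$ and $W$ be as in \eqref{eq:shift}. The variable $W$ is unimodal if and
only if $X$ is. Since $\E^Q[W^2]\le v$, inequality \eqref{eq:vp} gives
$s(x)\le\phi(v)$.

For $u\in(0,3/4]$, let $B_u$ have mass $1-4u/3$ at $0$ and the rest uniform on
$[0,3/2]$. Then $B_u$ is unimodal and $\E[B_u]=\E[B_u^2]=u$. Take $W=B_v$ if
$v\le3/8$, and $W=1-B_{1-v}$ otherwise. In both cases \eqref{eq:match} holds, and
$\p(W\ge1)$ equals $4v/9$ and $(4v-1)/3$, respectively. Hence $s(x)=\phi(v)$, and
the proposed p-variable $\phi(P_0)$ is $s(X)$. It is precise by Lemma
\ref{lem:tail}, because $\phi$ maps $(0,1)$ onto $(0,1)$.

By Theorem \ref{th:1}, $E_0$ is an e-variable. It is precise by
\eqref{eq:eprecise}, applied to $W=B_v\ge0$ as $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
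A centered symmetric unimodal distribution has $0$ as a mode: if $m$ is a mode,
then so is $-m$, and hence so is every point between them. For $x>0$, Lemma
\ref{lem:key} with $W=X/x$ and $m=0$ gives
\[
Q(X\ge x)=\tfrac12\,Q(|X|\ge x)\le\frac{2}{9x^2}.
\]
The function $x\mapsto Q(X\ge x)$ is convex on $(0,\infty)$, since the density
decreases there. It is at most $1/2$ near $0$ and at most $1/6$ at $x_0=2/\sqrt3$.
On $(0,x_0)$ it therefore lies below the chord $(3-\sqrt3\,x)/6$.

The uniform distribution on $[-\sqrt3,\sqrt3]$ attains the chord. For $x\ge x_0$,
the bound $2/(9x^2)$ is attained by spreading mass $4/(3x^2)$ uniformly on
$[-3x/2,3x/2]$ and placing the rest at $0$. These distributions are symmetric and
unimodal with mean $0$ and variance $1$, so $P=s(X)$. As $s$ maps $(0,\infty)$ onto
$(0,1/2)$, the right side of \eqref{eq:level} with $f=s$ equals
$\min\{\alpha,1/2\}$. Thus $P$ is a semi-precise p-variable.

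By Theorem \ref{th:2}, $2E_0$ is an e-variable, and it has expectation $1$ under
the uniform distribution above. Since $s(0)=1$ and $\sup_{x>0}s(x)=1/2$, the last
paragraph of the proof of Theorem \ref{th:2} shows that no p-variable is precise.
\end{proof}

\end{document}
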